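\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\Proof}{\noindent{\em Proof. }}
\newcommand{\QED}{\hfill$\square$\medskip}
\newcommand{\ii}{{\rm i}}
\newcommand{\F}{{\cal F}}
\newcommand{\osc}{\operatorname{osc}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Volatility of volatility estimation:\\
a short proof and a correction of the central limit theorem\\
for the Fourier transform estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the central limit theorem, with rate $n^{1/4}$, for the
bias-corrected Fourier estimator of the integrated volatility of volatility
studied by Toscano, Livieri, Mancino and Marmi. The estimation error is reduced to
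a single martingale, whose brackets are found by elementary averaging. The
original statement turns out to need corrections. In particular, one coefficient
of the asymptotic variance is $8/15$ rather than $16/15$, and the estimator is
consistent only if the volatility takes the same value at both ends of the time
window. Centering the Fourier coefficients removes this restriction. The same
proof covers the slower estimator without bias correction.
\end{abstract}

\noindent{\bf Keywords:} volatility of volatility, Fourier estimator, stable
convergence, end-point effect.

\noindent{\bf JEL Classification:} C14, C58.

\section{Introduction}

In a stochastic volatility model the variance of the asset returns is itself a
random process. Its quadratic variation, the integrated volatility of volatility,
has to be inferred from prices alone, since the variance is not observed.

Most estimators first reconstruct the variance path and then sum its squared
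increments. \cite{Vetter} and \cite[Chapter 8]{ASJ} obtain the rate $n^{1/4}$ in
this way. Jumps and noise are treated in \cite{CuTe,LLZ}, and minimax rates in
\cite{Liu}. The Fourier method of \cite{MM,MM09} works instead with the Fourier
coefficients of the variance. It was applied to the volatility of volatility in
\cite{BaMa,SCM}. Toscano, Livieri, Mancino and Marmi \cite{TLMM} added a bias
correction and stated a central limit theorem with rate $n^{1/4}$ (their
Theorem 3.1). Their proof, the only one we know, expands the estimator into a dozen
iterated integrals and studies their mutual brackets. It also relies on a limit
theorem for the Fourier quarticity estimator \cite{LMM}.

In this paper we give a shorter argument. The theorem cannot be proved exactly as
printed, because it is false in four respects.
\begin{itemize}
\item[(a)] The estimator has the asymptotic bias $(v(2\pi)-v(0))^2/(2\pi)$, where
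$v$ is the variance process. The convention $v(0)=v(2\pi)$, adopted in the proof
in \cite{TLMM}, is therefore a real restriction.
\item[(b)] The mixed term of the asymptotic variance has coefficient $8/15$, not
$16/15$.
\item[(c)] The bias constant cannot always be replaced by its limit.
\item[(d)] The result fails for general irregular grids. These are allowed in the
setting of \cite{TLMM}, although the proof there treats only the regular grid.
\end{itemize}
We prove the corrected theorem on the regular grid, for all the models and all the
cutting frequencies of \cite{TLMM}, with arbitrary leverage and under weaker
assumptions. It holds for a centered version of the estimator in every case, and
for the original estimator exactly when $v(0)=v(2\pi)$. Points (a)--(d) are
justified in Section~\ref{CLT}.

The simplification comes from never expanding the estimator in the returns. Up to
small errors and an end-point term, each estimated Fourier coefficient of $dv$ is
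the terminal value of a martingale. We apply It\^o's formula once to its squared
modulus. The bracket gives the target and the bias. The stochastic integral gives
one martingale, driven by $v$ and by the sampling noise, and all three terms of the
variance come from its bracket.

Several ingredients are borrowed. The It\^o expansion of the estimated coefficients
is that of \cite{MM09,ClGl,TLMM}, and the function $\eta$ below comes from
\cite{ClGl}. Removing the drift by a change of measure follows \cite{MZ}, and
conditioning on short blocks is a standard device \cite{JP}. As in \cite{TLMM}, the
last step is the stable limit theorem of \cite{Jacod}. Apart from it we use only
textbook stochastic calculus and Fourier analysis. End-point effects of the Fourier
method are discussed for spot estimators in \cite{Chen}, and the end-point term
itself appears in \cite[eq.~(4)]{ST}.

Section~\ref{DEF} sets out the model and the estimators, Section~\ref{CLT} states
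the results, and Section~\ref{CONC} concludes. Appendix A contains the proofs and
Appendix B the auxiliary lemmas.

\section{The estimators: definitions and assumptions}\label{DEF}

We work on a filtered space $(\Omega,(\F_t)_{t\in[0,2\pi]},P)$ satisfying the usual
conditions.

\medskip
(A.I) The log-price $p$ and the variance $v=\sigma^2$ satisfy
\[
dp=\sigma\,dW+b\,dt,\qquad dv=\gamma\,dZ+\beta\,dt,
\]
where $W$ and $Z$ are Brownian motions with arbitrary, possibly random and
time-varying, correlation.

(A.II) The processes $\sigma>0$, $b$ and $\gamma$ are continuous and adapted. The
process $\beta$ is progressively measurable and
$\int_0^{2\pi}|\beta|^{3/2}dt<\infty$ a.s.
\medskip

These conditions follow from those of \cite{TLMM}. We need no moment conditions and
no semimartingale structure for $\gamma$. The condition on $\beta$ admits models in
which $v(0)=v(2\pi)$, such as the exponential of a Brownian bridge. Put
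$\Delta:=v(2\pi)-v(0)$.

The price is observed at the times $t_j=j\rho$, $0\le j\le n$, where
$\rho=2\pi/n$. With $\delta_j:=p(t_{j+1})-p(t_j)$, define
\[
c_k(dp_n):=\frac1{2\pi}\sum_{j=0}^{n-1}e^{-\ii kt_j}\delta_j,\qquad
c_k(v_{n,N}):=\frac{2\pi}{2N+1}\sum_{|s|\le N}c_s(dp_n)\,c_{k-s}(dp_n).
\]
From now on, sums over $k$ run over $|k|\le M$, and integrals without limits run
over $[0,2\pi]$. Let
\[
w_k:=\frac1{M+1}\Big(1-\frac{|k|}{M+1}\Big),\qquad
z_k:=2\pi\ii k\,c_k(v_{n,N}).
\]
Then $z_{-k}=\bar z_k$, $\sum_kw_k=1$ and $\sum_kw_kk^2=M(M+2)/6$. For a constant
$K$, which may depend on $n$, the estimator of \cite{TLMM} is
\[
\widehat\gamma^2:=\frac1{2\pi}\sum_kw_k|z_k|^2-K\widehat\sigma^4,\qquad
\widehat\sigma^4:=2\pi\sum_k|c_k(v_{n,N})|^2 .
\]
Its centered version subtracts from the $z_k$ their weighted mean, which is real:
\[
\widehat\Delta:=-\sum_kw_kz_k,\qquad
\widetilde\gamma^2:=\frac1{2\pi}\sum_kw_k|z_k+\widehat\Delta|^2-K\widehat\sigma^4
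=\widehat\gamma^2-\frac{\widehat\Delta^2}{2\pi}.
\]
Finally, let $\eta(a):=r(1-r)/(2a^2)$, where $r=a-[a]$ is the fractional part of
$a>0$, and set
\[
\kappa_n:=1+2\eta\Big(\frac{2N+1}n\Big),\qquad
K_n:=\frac{\kappa_n\,\rho\,M(M+2)}{6\pi}.
\]
If $N\rho\to c_N>0$, then $\kappa_n\to\kappa:=1+2\eta(c_N/\pi)$.

\section{Central limit theorems}\label{CLT}

The first result is the corrected form of \cite[Theorem 3.1]{TLMM}.

\begin{Theorem}\label{T1}
Assume (A.I)--(A.II), $N\rho\to c_N>0$ and $M\rho^{1/2}\to c_M>0$. Take $K=K_n$ or,
more generally, $K=K_n+o(\rho^{1/4})$. Then, stably in law,
\[
\rho^{-1/4}\Big(\widetilde\gamma^2-\frac1{2\pi}\int\gamma^2dt\Big)\to
{\cal N}\Big(0,\ \frac1{2\pi}\int\Big[\frac{4}{3c_M}\gamma^4
+\frac{8}{15}c_M\kappa\,\gamma^2\sigma^4
+\frac{16}{105}c_M^3\kappa^2\sigma^8\Big]dt\Big).
\]
If $\Delta=0$ a.s., the same holds for $\widehat\gamma^2$. In general,
$\widehat\gamma^2\to\frac1{2\pi}\big(\int\gamma^2dt+\Delta^2\big)$ in probability.
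\end{Theorem}

The next four remarks concern points (a)--(d) of the Introduction.

\begin{Remark}\rm
The model $v=e^Z$, $b=0$ satisfies all the assumptions of \cite{TLMM} and has
$\Delta\ne0$ a.s. For this model $\widehat\gamma^2$ is inconsistent. One cannot
reduce to $\Delta=0$ by subtracting a linear trend from $v$, because this changes
the volatility that generates the data.
\end{Remark}

\begin{Remark}\rm
The mixed term of the variance comes from two martingales: the volatility
innovations integrated against the sampling noise, and the noise integrated
against the innovations. They have the same asymptotic variance and are
asymptotically orthogonal. Step III of \cite{TLMM} counts sixteen brackets as
equal. This treats the two martingales as identical and doubles the coefficient.
\end{Remark}

\begin{Remark}\rm
The constant used in \cite{TLMM} is $K_\infty=\lim K_n=c_M^2\kappa/(6\pi)$. Since
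$\widehat\sigma^4\to\int\sigma^4dt>0$, it gives the limit above if and only if
$K_n-K_\infty=o(\rho^{1/4})$. As $\eta$ is locally Lipschitz, this is true for the
usual choices $N=[c_N/\rho]$ and $M=[c_M\rho^{-1/2}]$. It is false if instead
$M=[c_M\rho^{-1/2}+\rho^{-3/8}]$.
\end{Remark}

\begin{Remark}\rm
Take $N=[n/2]$ and $M=[\rho^{-1/2}]$, so that $K_\infty=1/(6\pi)$, and delete the
observation at $t_1$. The mesh doubles, hence so do $c_N$ and $c_M^2$, and the
constant prescribed in \cite{TLMM} becomes $1/(3\pi)$. On the other hand, with
$D_N$ the normalized Dirichlet kernel,
\[
2\pi c_k(v_{n,N})=\sum_{j,l}D_N(t_j-t_l)e^{-\ii kt_j}\delta_j\delta_l ,
\]
and the deletion amounts to replacing $t_1$ by $t_0$ in the coefficients. This
affects only the terms containing $\delta_1$. After the reductions of
Remark~\ref{red}, Lemma~\ref{kern}(i) shows that their sum is $O(\rho)$ in $L^2$,
uniformly in $k$. So $\sum_kw_k|z_k|^2$, $\widehat\Delta$ and $\widehat\sigma^4$
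change by $o_p(1)$, and both estimators acquire the bias
$-\frac1{6\pi}\int\sigma^4dt$.
\end{Remark}

For smaller $M$ no bias correction is required. This is the second limit theorem
of \cite{TLMM}, with the end-point term taken into account.

\begin{Theorem}\label{T2}
Assume (A.I)--(A.II), $N\rho\to c_N>0$ and $M\rho^{\iota}\to c_M>0$ for some
$\iota\in(0,2/5)$. Take $K=0$. Then, stably in law,
\[
\rho^{-\iota/2}\Big(\widetilde\gamma^2-\frac1{2\pi}\int\gamma^2dt\Big)\to
{\cal N}\Big(0,\ \frac1{2\pi}\int\frac4{3c_M}\gamma^4dt\Big).
\]
The last two assertions of Theorem~\ref{T1} remain true.
\end{Theorem}

\section{Conclusions}\label{CONC}

Both limit theorems for the Fourier estimator of the volatility of volatility
follow from the study of one martingale. In applications, the coefficients $z_k$
should be centered, the exact constant $K_n$ should be used, and standard errors
should be computed with the coefficient $8/15$. Irregular grids need a bias
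correction that depends on more than the mesh, and we do not treat them here.

\section{Appendix A: proofs}

We prove the two theorems together. Assume that
\begin{equation}\label{regime}
N\rho\to c_N>0,\qquad M\to\infty,\qquad M\rho^{1/2}\to c\in[0,\infty),\qquad
K=K_n+o(M^{-1/2}).
\end{equation}
We shall show that $\widehat\Delta=\Delta+O_p(M^{-1/3})$ and that, stably in law,
\begin{equation}\label{goal}
M^{1/2}\Big(\widetilde\gamma^2-\frac1{2\pi}\int\gamma^2dt\Big)\to
{\cal N}\Big(0,\frac1{2\pi}\int\Big[\frac43\gamma^4
+\frac8{15}c^2\kappa\gamma^2v^2+\frac{16}{105}c^4\kappa^2v^4\Big]dt\Big).
\end{equation}
Theorem~\ref{T1} is the case $c=c_M$. Theorem~\ref{T2} is the case $c=0$, since
then $K_n=O(M^2\rho)=o(M^{-1/2})$. The assertions on $\widehat\gamma^2$ follow from
$\widehat\gamma^2-\widetilde\gamma^2=\widehat\Delta^2/(2\pi)$, which is
$O_p(M^{-2/3})$ when $\Delta=0$.

\begin{Remark}\label{red}\rm
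By localization \cite[Section 4.4.1]{JP}, we may assume that $\sigma$, $1/\sigma$,
$b$, $\gamma$ and $\int|\beta|^{3/2}dt$ are bounded. The continuity of $b$ and
$\gamma$ is not used again. Girsanov's theorem then gives an equivalent measure
under which $b=0$, while $\beta$ changes by a bounded process. Stable convergence
and orders in probability are unaffected by this change of measure. Thus we assume
$dp=\sigma dW$. We put $V:=\int_0^\cdot\gamma\,dZ$ and write
$d\langle p,V\rangle=\ell\,dt$, with $\ell$ bounded.
\end{Remark}

\begin{Remark}\label{not}\rm
We write $\|\cdot\|_q$ for the norm of $L^q(P)$. Constants $C$ do not depend on
$n$, on the frequencies or on time. Moments of Brownian integrals are bounded
without comment by the Burkholder--Davis--Gundy and Minkowski inequalities:
$\|\int f\,dW\|_q^2\le C\int\|f(t)\|_q^2dt$ for $q\ge2$.

A sequence $J=J_n$ of progressively measurable processes is called {\em tame} if
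$\sup_{n,t}\|J(t)\|_q<\infty$ for every $q<\infty$. For tame $J$ and $J'$ we write
\[
J\approx J'\quad\text{if}\quad E\Big|\int_0^T(J-J')\,dt\Big|\to0
\quad\text{for every }T\le2\pi .
\]
This relation is preserved under multiplication by a bounded progressive process
$a$ that does not depend on $n$. To see this, approximate $a$ in
$L^2(dt\otimes P)$ by its pathwise averages over a fixed fine partition.
\end{Remark}

\subsection{Preliminary decomposition}

Let $\varphi(t):=\rho[t/\rho]$ and
$D_N(x):=(2N+1)^{-1}\sum_{|s|\le N}e^{\ii sx}$. With $x=\varphi(t)-\varphi(u)$, put
\[
d_k(t,u):=\rho^{-1/2}(1+e^{\ii kx})D_N(x),\qquad
Y_k(t):=\int_0^td_k(t,u)\,dp(u).
\]
By Lemma~\ref{kern}(i) and the bound $\rho\le C/M^2$,
\begin{equation}\label{Y}
\|Y_k(t)\|_q\le C,\qquad \|Y_k(t)-Y_l(t)\|_q\le C|k-l|^{1/2}/M .
\end{equation}
Since $2\pi c_s(dp_n)=\int e^{-\ii s\varphi}dp$, It\^o's product rule gives
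\begin{equation}\label{ito}
2\pi c_k(v_{n,N})=\int e^{-\ii k\varphi(t)}\big(v\,dt+\rho^{1/2}Y_k\,dp\big).
\end{equation}
The numbers $\alpha_k:=\ii k\rho^{1/2}$, $|k|\le M$, are bounded. Introduce the
real martingale $U:=\int_0^\cdot Y_0\,dp$, which carries the sampling noise, and
\[
\zeta_k(t):=\int_0^te^{-\ii ku}(dV+\alpha_kY_k\,dp),\qquad
\xi_k(t):=\int_0^te^{-\ii ku}(dV+\alpha_k\,dU).
\]
Terminal values are written $\zeta_k$ and $\xi_k$. With
$\hat\beta_k:=\int e^{-\ii kt}\beta\,dt$, we claim that
\begin{equation}\label{dec}
z_k+\Delta=\zeta_k+\hat\beta_k+e_k,\qquad \|e_k\|_2\le CM\rho\le C/M .
\end{equation}
For $k=0$ this holds with $e_0=0$. For $k\neq0$, let
$\Phi_k(t):=\ii k\int_0^te^{-\ii k\varphi(u)}du$. Then
\[
\Phi_k(t_j)=\frac{\ii k\rho}{1-e^{-\ii k\rho}}\,(1-e^{-\ii kt_j}),
\]
so $\Phi_k(0)=\Phi_k(2\pi)=0$ and $\Phi_k(t)=1-e^{-\ii kt}+O(M\rho)$ uniformly.
Integration by parts yields
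\[
\ii k\int e^{-\ii k\varphi}v\,dt=-\int\Phi_k\,dv=\int e^{-\ii kt}dv-\Delta+O(M\rho)
\quad\text{in }L^2 .
\]
In the stochastic integral of \eqref{ito}, multiplied by $\ii k$, replacing
$\varphi(t)$ by $t$ also costs $O(M\rho)$. This proves \eqref{dec}.

Next we remove $\hat\beta_k$ and $e_k$. Write $|x|_w^2:=\sum_kw_k|x_k|^2$. By
\eqref{Y} and \eqref{dec},
\[
|\zeta|_w=O_p(1),\quad|\zeta-\xi|_w=O_p(M^{-1/2}),\quad|e|_w=O_p(M^{-1}),\quad
|\hat\beta|_w=O(M^{-1/3}).
\]
The last bound follows from H\"older's inequality, since
$\sum_k|\hat\beta_k|^3\le C$ by the Hausdorff--Young inequality. Define the real
kernels
\begin{equation}\label{g}
g_j(x):=2M^{1/2}\sum_kw_k(-\alpha_k)^je^{-\ii kx},\qquad j=0,1,2 .
\end{equation}
Lemma~\ref{kern}(ii) shows that
\[
G(t):=2M^{1/2}\sum_kw_k\bar\xi_ke^{-\ii kt}=\int g_0(t-u)\,dV_u+\int g_1(t-u)\,dU_u
\]
satisfies $\|G(t)\|_3\le C$. Taking $t=0$ gives $\sum_kw_k\xi_k=O_p(M^{-1/2})$,
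whence
\[
\Delta-\widehat\Delta=\sum_kw_k(z_k+\Delta)=O_p(M^{-1/3}).
\]
Moreover, $2M^{1/2}\sum_kw_k\bar\xi_k\hat\beta_k=\int G\beta\,dt\to0$ in
probability. Indeed, each fixed Fourier coefficient of $G$ is $O_p(M^{-1/2})$, and
the Fej\'er means of $\beta$ converge to $\beta$ in $L^{3/2}(dt\otimes P)$.
Expanding the square in \eqref{dec}, we obtain
\[
|z+\widehat\Delta|_w^2=|z+\Delta|_w^2-(\Delta-\widehat\Delta)^2
=|\zeta|_w^2+o_p(M^{-1/2}).
\]
It\^o's formula for $|\zeta_k|^2$ now gives
\begin{equation}\label{main}
2\pi\widetilde\gamma^2=
\Big[\sum_kw_k\langle\zeta_k,\bar\zeta_k\rangle_{2\pi}-2\pi K\widehat\sigma^4\Big]
+2\Re\sum_kw_k\int\bar\zeta_k(t)\,d\zeta_k(t)+o_p(M^{-1/2}).
\end{equation}

\subsection{Step I. The bias correction}

We show that the square bracket in \eqref{main} equals
$\int\gamma^2dt+o_p(M^{-1/2})$. As $Y_0$ is real and $\alpha_k$ is imaginary,
\[
\langle\zeta_k,\bar\zeta_k\rangle_{2\pi}=\int\gamma^2dt+k^2\rho\int|Y_k|^2v\,dt
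+2\Re\Big(\alpha_k\int(Y_k-Y_0)\,\ell\,dt\Big).
\]
By Lemma~\ref{block} with $a=v$, the second term is
$2\kappa_nk^2\rho\int v^2dt+O(n^{-1/3}\log n)$ in $L^1$, uniformly in $k$. This
error is $o(M^{-1/2})$, because $M=O(n^{1/2})$.

For the third term, take any sequence $k=k_n$ with $|k|\le M$. By \eqref{Y},
$J:=M^{1/2}(Y_k-Y_0)$ is tame. For fixed $s<t<2\pi$, both $d_k(t,u)$ and $d_0(t,u)$
are $O(\rho^{1/2})$ uniformly in $u\le s$. Hence
$\|E[J(t)|\F_s]\|_2=O((M\rho)^{1/2})\to0$. Lemma~\ref{lag} gives $J\approx0$, and
so $J\ell\approx0$. Since the sequence $k_n$ was arbitrary, the third term is
$o(M^{-1/2})$ in $L^1$, uniformly in $k$. Summing over $k$,
\[
\sum_kw_k\langle\zeta_k,\bar\zeta_k\rangle_{2\pi}
=\int\gamma^2dt+2\pi K_n\int v^2dt+o_p(M^{-1/2}).
\]

Finally, let $c_k(v):=\frac1{2\pi}\int e^{-\ii kt}v\,dt$. Integration by parts
gives $\|c_k(v)\|_2\le C/(1+|k|)$ for all integers $k$, and \eqref{ito} gives
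$\|c_k(v_{n,N})-c_k(v)\|_2\le C/M$ for $|k|\le M$. By Parseval's identity,
$E|\widehat\sigma^4-\int v^2dt|=O(M^{-1}\log M)$. Together with \eqref{regime},
this proves the claim.

\subsection{Step II. The leading martingale}

We replace $\zeta_k$ by $\xi_k$ in the stochastic integral of \eqref{main}. The
difference is twice the real part of
\begin{equation}\label{diff}
\sum_kw_k\int\big(\bar\zeta_k(t)-\bar\xi_k(t)\big)\,d\zeta_k(t)
+\sum_kw_k\int\bar\xi_k(t)\,d(\zeta_k-\xi_k)(t).
\end{equation}
Each of $\zeta_k$, $\xi_k$ and $M^{1/2}(\zeta_k-\xi_k)$ is a sum of at most two
integrals of $e^{-\ii ku}\psi_k(u)$ against $W$ or $Z$, where $\psi_k$ is one of
\[
\gamma,\qquad\alpha_kY_k\sigma,\qquad\alpha_kY_0\sigma,\qquad
M^{1/2}\alpha_k(Y_k-Y_0)\sigma .
\]
By \eqref{Y}, these families satisfy the hypothesis of Lemma~\ref{freq}. They still
do after conjugation or multiplication by $Mw_k$. Hence \eqref{diff} is
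$O_p(M^{-3/2}M^{3/4})=o_p(M^{-1/2})$. With Step I, this gives
\begin{equation}\label{lead}
2\pi M^{1/2}\Big(\widetilde\gamma^2-\frac1{2\pi}\int\gamma^2dt\Big)=Q_{2\pi}+o_p(1),
\end{equation}
where, by \eqref{g},
\begin{align*}
Q_t&:=2M^{1/2}\sum_kw_k\int_0^t\bar\xi_k(s)\,d\xi_k(s)
=\int_0^tH_0\,dV-\int_0^tH_1\,dU,\\
H_j(t)&:=\int_0^tg_j(t-u)\,dV_u+\int_0^tg_{j+1}(t-u)\,dU_u,\qquad j=0,1 .
\end{align*}

\subsection{Step III. Asymptotic variance}

By Lemma~\ref{kern}(ii), the $H_j$ are tame and
$\|H_j(t)-H_j(s)\|_4\le C(M|t-s|)^{1/2}$ whenever $M|t-s|\le1$. The blocks of
Lemma~\ref{block} have length $O(n^{-2/3})=o(1/M)$. That lemma therefore gives
\begin{equation}\label{fast}
aY_0\approx0,\qquad aY_0^2\approx2\kappa av,\qquad
\text{for }a\in\{1,\ H_1,\ H_0H_1,\ H_1^2\}.
\end{equation}
Put $\theta:=2\kappa v^2$. Since $d\langle U\rangle=Y_0^2v\,dt$ and
$d\langle U,V\rangle=Y_0\ell\,dt$, it follows that
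\begin{equation}\label{QQ}
\frac{d\langle Q\rangle}{dt}=H_0^2\gamma^2-2H_0H_1Y_0\ell+H_1^2Y_0^2v
\approx H_0^2\gamma^2+H_1^2\theta .
\end{equation}

It remains to average $H_j^2$. Write $(f*J)(t):=\int_0^tf(t-u)J(u)\,du$. For fixed
$t$, the martingale defining $H_j(t)$ has total bracket
\[
R_j(t):=\big(g_j^2*\gamma^2+2(g_jg_{j+1})*(Y_0\ell)+g_{j+1}^2*(Y_0^2v)\big)(t).
\]
For $s<t<2\pi$, we obtain $E[H_j^2(t)-R_j(t)|\F_s]$ by cutting all the integrals
in $H_j(t)$ and $R_j(t)$ at time $s$. The result tends to zero in $L^2$, because
the kernels tend to zero uniformly on $[t-s,t]$. Thus $H_j^2\approx R_j$ by
Lemma~\ref{lag}.

Each $f\in\{g_j^2,g_jg_{j+1},g_{j+1}^2\}$ is bounded in $L^1$ and tends to zero
locally uniformly on $(0,2\pi)$. For tame $J$, Fubini's theorem gives
\[
\int_0^Tf*J\,dt=\int_0^T\Big(\int_0^{T-u}f\Big)J(u)\,du,
\]
and so $f*J\approx(\int_0^\pi f)J$ by dominated convergence. Using
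Lemma~\ref{kern}(ii) and \eqref{fast} with $a=1$, we conclude that
\[
H_j^2\approx\lambda_j\gamma^2+\lambda_{j+1}\theta .
\]
Inserting this in \eqref{QQ} shows that, for every $T$ and in probability,
\begin{equation}\label{var}
\langle Q\rangle_T\to\Sigma_T:=
\int_0^T\big(\lambda_0\gamma^4+2\lambda_1\gamma^2\theta+\lambda_2\theta^2\big)dt
=2\pi\int_0^T\Big[\frac43\gamma^4+\frac8{15}c^2\kappa\gamma^2v^2
+\frac{16}{105}c^4\kappa^2v^4\Big]dt .
\end{equation}

\subsection{Step IV. Orthogonality}

We use the following case of \cite[Theorem 2-1]{Jacod}; see also
\cite[Theorem IX.7.3]{JS}. Let $Q=Q^n$ be continuous square-integrable martingales
starting at zero, and let $\Sigma$ be a continuous adapted process. Suppose that,
for every $T$ and in probability, $\langle Q\rangle_T\to\Sigma_T$ and
$\langle Q,X\rangle_T\to0$ whenever $X$ is $W$, $Z$, or a bounded martingale
orthogonal to both. Then $Q_{2\pi}\to{\cal N}(0,\Sigma_{2\pi})$ stably in law.

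If $X$ is orthogonal to $W$ and $Z$, then $\langle Q,X\rangle=0$. If $X$ is $W$ or
$Z$, then
\[
\frac{d\langle Q,X\rangle}{dt}=aH_0+a'H_1Y_0,
\]
with $a$ and $a'$ bounded and not depending on $n$. We have $H_1Y_0\approx0$ by
\eqref{fast}. We also have $H_0\approx0$ by Lemma~\ref{lag}, again because the
kernels tend to zero uniformly on $[t-s,t]$. Hence $\langle Q,X\rangle_T\to0$. Now
\eqref{lead} and \eqref{var} give \eqref{goal}, and Theorems~\ref{T1} and~\ref{T2}
are proved. \QED

\section{Appendix B: kernel estimates and averaging lemmas}

Throughout we assume \eqref{regime} and the reductions of Remark~\ref{red}, and $n$
is large.

\begin{Lemma}\label{kern}
(i) The sequence $D_j:=D_N(j\rho)$ is even and $n$-periodic, and
\[
|D_j|\le\frac C{|j|}\quad(0<|j|\le n/2),\qquad
\sum_{j=0}^{n-1}D_j^2=\kappa_n,\qquad
\sum_{j=0}^{n-1}D_j^2\,|1-e^{\ii kj\rho}|^2\le C|k|\rho\quad(k\in\mathbb Z).
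\]
(ii) The kernels \eqref{g} satisfy $|g_j|\le CM^{1/2}$, $\int g_j^2\le C$ and
$\int(g_j')^2\le CM^2$. They tend to zero locally uniformly on $(0,2\pi)$, and
$\int_0^\pi g_j^2\to\lambda_j$, where
\[
\lambda_0=\frac{8\pi}3,\qquad\lambda_1=\frac{4\pi c^2}{15},\qquad
\lambda_2=\frac{8\pi c^4}{105}.
\]
\end{Lemma}

\Proof (i) The first bound follows from
$|D_N(x)|\le((2N+1)|\sin(x/2)|)^{-1}$. It implies the third, because
$\sum_{j\ge1}j^{-2}\min(1,(kj\rho)^2)\le C|k|\rho$. Next, $\sum_jD_j^2$ equals
$n(2N+1)^{-2}$ times the number of pairs $s,s'\in\{-N,\dots,N\}$ that are congruent
modulo $n$. Let $a=(2N+1)/n$ and $r=a-[a]$. Then $rn$ residue classes contain
$[a]+1$ of these integers and the others contain $[a]$. The number of pairs is
therefore $n(a^2+r(1-r))$, and the sum equals $\kappa_n$.

(ii) The coefficients of $g_j$ are $O(M^{-1/2})$, which gives the three bounds.
Extended by zero, they also have total variation $O(M^{-1/2})$, so
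$|(1-e^{\ii x})g_j(x)|\le CM^{-1/2}$. Finally, $g_j^2$ is even, and Parseval's
identity gives
\[
\int_0^\pi g_j^2=4\pi M\sum_kw_k^2(k^2\rho)^j\to
4\pi c^{2j}\int_{-1}^1(1-|x|)^2x^{2j}dx .
\]
The last integral equals $2/3$, $1/15$ and $2/105$ for $j=0,1,2$. \QED

\begin{Lemma}\label{lag}
If $J$ is tame and $\|E[J(t)|\F_s]\|_2\to0$ whenever $0\le s<t<2\pi$, then
$J\approx0$.
\end{Lemma}

\Proof By dominated convergence,
\[
E\Big|\int_0^TJ\,dt\Big|^2=
2\Re\int_0^T\!\!\int_0^tE\big[\bar J(s)\,E[J(t)|\F_s]\big]\,ds\,dt\to0 .
\]
\QED

For the next lemma, cut $[0,2\pi]$ into blocks of length $\varepsilon:=m\rho$,
where $m:=[n^{1/3}]$. Let $t_*:=\varepsilon[t/\varepsilon]$ and
$\osc(a):=\int\|a(t)-a(t_*)\|_2\,dt$.

\begin{Lemma}\label{block}
We have $\osc(v)=O(n^{-1/3})$. For every tame $a$, uniformly in $T\le2\pi$ and
$|k|\le M$,
\[
E\Big|\int_0^Ta\,(|Y_k|^2-2\kappa_nv)\,dt\Big|\le C\osc(a)+O(n^{-1/3}\log n),
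\qquad
E\Big|\int_0^TaY_0\,dt\Big|\le C\osc(a)+o(1).
\]
\end{Lemma}

\Proof On a block $I$ we have
$\|v(t)-v(t_*)\|_2\le C\varepsilon^{1/2}+\|\int_I|\beta|\|_2$. Since
$\sum_I(\int_I|\beta|)^2\le C$, the Cauchy--Schwarz inequality gives
$\osc(v)\le C\varepsilon^{1/2}=O(n^{-1/3})$.

Let $J$ be tame. In $\int_0^TaJ\,dt$, replace $a(t)$ by $a(t_*)$ and discard the
last incomplete block. For a block $I=[s,s+\varepsilon)$, put $J_I:=\int_IJ\,dt$.
The variables $a(s)(J_I-E[J_I|\F_s])$ are orthogonal and are $O(\varepsilon)$ in
$L^2$. Hence
\begin{equation}\label{bl}
E\Big|\int_0^TaJ\,dt\Big|\le
C\Big(\osc(a)+\varepsilon^{1/2}+\sum_I\|E[J_I|\F_s]\|_2\Big).
\end{equation}

For $t\in I$, let $Y^\circ(t):=E[Y_k(t)|\F_s]=\int_0^sd_k(t,u)\,dp(u)$. If $s=t_h$
and $t\in[t_l,t_{l+1})$, Lemma~\ref{kern}(i) gives
\[
\|Y^\circ(t)\|_4^2\le C\sum_{j=l-h+1}^{l}D_j^2\le\frac C{l-h+1}+\frac C{n-l}.
\]
Therefore $\int\|Y^\circ(t)\|_4^2dt=O(m^{-1}\log n)$. With \eqref{bl} for $J=Y_0$,
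this proves the second estimate.

For the first, take $J=|Y_k|^2-2\kappa_nv$ and use
\[
E[|Y_k(t)|^2|\F_s]=|Y^\circ(t)|^2
+E\Big[\int_s^t|d_k(t,u)|^2v(u)\,du\,\Big|\,\F_s\Big].
\]
The term $|Y^\circ|^2$ contributes $O(m^{-1}\log n)$ to the sum in \eqref{bl}.
Replacing $v(u)$ and $v(t)$ by $v(s)$ contributes at most $C\osc(v)$, since
$\int|d_k(t,u)|^2dt\le4\kappa_n$. What is left of $E[J_I|\F_s]$ is $v(s)$ times
\[
\int_I\int_s^t|d_k(t,u)|^2du\,dt-2\kappa_n\varepsilon
=\frac\varepsilon2\sum_{|j|<m}\Big(1-\frac{|j|}m\Big)D_j^2
\big(4-|1-e^{\ii kj\rho}|^2\big)-2\kappa_n\varepsilon .
\]
Here we used the symmetry of $|d_k(t,u)|^2$ in $t$ and $u$. By
Lemma~\ref{kern}(i), this quantity is $\varepsilon\,O(m^{-1}\log n+M\rho)$. Summing
over the $O(1/\varepsilon)$ blocks completes the proof. \QED

\begin{Lemma}\label{freq}
Let $B,B'\in\{W,Z\}$. Let $(\psi_k)_{|k|\le M}$ be progressively measurable
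processes with
\[
\|\psi_k(t)\|_4\le C,\qquad\|\psi_k(t)-\psi_l(t)\|_4\le C(|k-l|/M)^{1/2},
\]
and let $(\psi'_k)_{|k|\le M}$ satisfy the same conditions. Then
\[
\Big\|\sum_k\int\psi_k(t)\int_0^te^{-\ii k(t-u)}\psi'_k(u)\,dB'_u\,dB_t\Big\|_2
\le CM^{3/4}.
\]
\end{Lemma}

\Proof For a deterministic kernel $f$,
\[
\Big\|\int\psi(t)\int_0^tf(t-u)\psi'(u)\,dB'_u\,dB_t\Big\|_2
\le C\Big(\int|f|^2\Big)^{1/2}\sup_t\|\psi(t)\|_4\,\sup_t\|\psi'(t)\|_4 .
\]
Split the frequencies into $O(M^{1/2})$ groups of at most $M^{1/2}$ consecutive
integers. In each group, replace $\psi_k$ and $\psi_k'$ by their values at the
first frequency. This changes each of the $2M+1$ terms by $O(M^{-1/4})$ in $L^2$.
A group $A$ then becomes one double integral with kernel
$f(x)=\sum_{k\in A}e^{-\ii kx}$. As $\int|f|^2\le2\pi M^{1/2}$, its norm is
$O(M^{1/4})$. Both contributions sum to $O(M^{3/4})$. \QED

\end{document}
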